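\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Xan}[1]{X^{\mathrm{an}}_{#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\title[Equidistribution by the Pencil Trick]{Equidistribution of small subvarieties
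over function fields by the pencil trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective variety over the function field of a curve. Faber and Gubler
proved that generic nets of subvarieties of small height equidistribute on the
Berkovich spaces of $X$. We give a short proof that uses neither Siu's inequality nor
any asymptotic Riemann--Roch formula on a model of $X$. A single exact sequence of
vector bundles on the base curve shows that any two limits of generic small nets
coincide, and $X$ itself provides one such limit. The constant field is arbitrary,
and $X$ need not be normal or geometrically integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic points of very small height have little freedom. Unless they accumulate on a
proper subvariety, their conjugates spread out at every place according to a measure
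that depends only on the height. The purpose of this article is to give an elementary
explanation of this fact over the function field of a curve.

Let $\cB$ be a smooth, proper, geometrically connected curve over a field $k$, and put
$K=k(\cB)$. A \emph{dynamical system} over $K$ is a triple $(X,\varphi,L)$, where
$\varphi$ is an endomorphism of a projective $K$-variety $X$ and $L$ is an ample line
bundle with $\varphi^*L\cong L^{\otimes q}$ for some $q\ge2$. It has a canonical height
$h_\varphi$ and, for each place $v$ of $K$, a canonical probability measure
$\mu_{\varphi,v}$ on the Berkovich space $\Xan{v}$ of $X_{K_v}$. Above a closed point
$x\in X$ lies a finite set $O_v(x)\subset\Xan{v}$. For $y\in O_v(x)$ we write
$\deg_v(y)=[K_v(y):K_v]$.

\begin{thm}[Faber, Gubler]\label{thm:dyn}
Let $(X,\varphi,L)$ be a dynamical system over $K$. Let $(x_n)$ be a sequence of closed
points with $h_\varphi(x_n)\to0$, having only finitely many terms in each proper closed
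subset of $X$. For every place $v$ and every continuous $f:\Xan{v}\to\RR$,
\[
\lim_{n\to\infty}\frac1{\deg(x_n)}\sum_{y\in O_v(x_n)}\deg_v(y)f(y)
=\int_{\Xan{v}}f\,d\mu_{\varphi,v}.
\]
\end{thm}

We obtain this as a special case of Theorem~\ref{thm:main}, which treats nets of
subvarieties and does not require an endomorphism. That statement is the main theorem of
Faber's paper \cite[Thm.~4.1]{Faber}.

Here is the idea. Along a generic small net, heights have limit values $\lambda(\cD)$
that depend linearly on a line bundle $\cD$ on a model of $X$. Two sections of an ample
bundle $\cH$ give an exact sequence, in additive notation,
\[
0\longrightarrow\cA-\cH\longrightarrow\cA^{\oplus2}\longrightarrow\cA+\cH .
\]
Push it forward to $\cB$. The Euler characteristic of the kernel is bounded above in
terms of one limit $\lambda$, and that of the image in terms of any other limit
$\lambda'$. Their sum is nonnegative if $\cA$ is sufficiently ample. When $\cA$
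approximates a large multiple of the metrized bundle $\Lb$, kernel and image have nearly
the same rank, and we get $\lambda(\cH)\le\lambda'(\cH)$. By symmetry
$\lambda=\lambda'$. The limit never has to be computed, because the constant net $X$ is
itself generic and small.

The proofs in arbitrary dimension that we know of descend from the variational principle
of Szpiro/Ullmo/Zhang \cite{SUZ}. It was extended to nonarchimedean places by
Chambert-Loir \cite{CL}, to subvarieties by Autissier \cite{Autissier}, and to
semipositive metrics by Yuan \cite{Yuan}. Faber \cite{Faber} and Gubler \cite{Gubler}
independently carried Yuan's method over to function fields. There one perturbs the
metric by a test function and produces a section of the perturbed bundle by Siu's
inequality \cite[Thm.~2.2.15]{Laz}. One then expands the top self-intersection number in
order to recognize the measure in its linear term. Siu's inequality, in turn, comes from
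asymptotic Riemann--Roch on the model and an estimate for the sections lost on
restriction to many divisors. Later treatments retain a volume estimate of this kind:
Chen/Moriwaki \cite{CM} differentiate the $\chi$-volume, and Balla\"y/Sombra \cite{BS}
use Yuan's arithmetic form of Siu's inequality. In the present proof, the volume
estimate and the expansion are replaced by additivity of the Euler characteristic on
$\cB$. The only asymptotic formula we need is the Hilbert polynomial of the generic
fiber.

Several ingredients are borrowed. The exact sequence is that of Castelnuovo's
base-point-free pencil trick \cite[Ch.~III, \S3]{ACGH}. Its closest relative in height
theory that we know is the auxiliary relation $Ay^m=B$ on a plane curve, which Habegger
\cite{Habegger} constructs with Siegel's lemma to compare the heights of the two
coordinates. Lemma~\ref{lem:chi} is a form of the Minkowski argument behind Zhang's
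inequality for the essential minimum \cite{ZhangPos}. Viewing ultralimits of heights as
positive linear forms on line bundles comes from the theory of globally valued fields of
Ben Yaacov and Hrushovski \cite{BH, BDHS}. What appears to be new is
Lemma~\ref{lem:pencil}, which applies two different forms to the two ends of the
sequence, and the resulting proof by symmetry.

Sections~\ref{sec:int} and~\ref{sec:dyn} construct the heights and measures that occur
in the statements. This material is standard, and we include short proofs so that no
lemma of \cite{Faber} is assumed. The proof of equidistribution is
section~\ref{sec:proof}. Section~\ref{sec:cor} records two known consequences.

\section{Intersection Theory over Function Fields}\label{sec:int}

The heights below are due to Zhang \cite{ZhangSmall} and the measures to Chambert-Loir
\cite{CL}. As in \cite{Faber}, both are defined by intersection numbers on global
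models.

\subsection{Notation and Terminology}

A variety is an integral separated scheme of finite type over a field, and subvarieties
are closed. Places of $K$ are closed points $w\in\cB$. We put $\deg(w)=[k(w):k]$ and
$|\cdot|_w=\exp(-\operatorname{ord}_w)$. Fix a projective $K$-variety $X$ of
dimension $d$.

A \emph{model} of $X$ is a projective $k$-variety $\cX$ with a flat morphism
$\pi:\cX\to\cB$ whose generic fiber is identified with $X$. Any two models are dominated
by a third, namely the closure of the diagonal in their fiber product. We write line
bundles additively and set
\[
P(X)=\varinjlim_{\cX}\ \Pic(\cX)\otimes\QQ .
\]
This space is spanned by classes that are ample on some model. Roman letters denote
generic fibers, so that $D=\cD|_X$. The closure of a subvariety $Y\subset X$ in a model
is written $\Yb$. Intersection numbers are taken over $k$ on models and over $K$ on $X$.
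By the projection formula, they are unchanged on passing to a dominating model. If
$\dim Y=r$, constancy of degrees in the flat family $\Yb\to\cB$ gives
\begin{equation}\label{eq:fiber}
\cN_1\cdots\cN_r\cdot\cX_w\cdot\Yb=\deg(w)\,(N_1\cdots N_r\cdot Y).
\end{equation}
We use Kleiman's theorem in the following form: on a projective scheme over a field, the
sum of a nef class and an ample class is ample, and so a product of nef classes has
nonnegative degree on an effective cycle \cite{Kleiman}, \cite[\S1.4]{Laz}.

Let $E$ be a Cartier divisor on a model. For $x\in\Xan{w}$ put
$f_{E,w}(x)=-\log|g(x)|$, where $g$ is a local equation for $E$ at the reduction of $x$.
We use this when $E$ is effective, with values in $[0,\infty]$, and when $E$ is
vertical, that is, supported in finitely many fibers. In the vertical case $f_{E,w}$ is
real-valued and continuous, the definition extends linearly to $\QQ$-divisors, and we
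set
\[
\|E\|=\sum_w\deg(w)\max|f_{E,w}|.
\]

A \emph{model} of a line bundle $L$ on $X$ is a $\QQ$-line bundle $\cL=\frac1e\cM$ on a
model of $X$, together with an isomorphism $\cM|_X\cong eL$. It induces a metric on $L$
at each place, for which the local generators of $\cM$ have norm $1$. Two models of $L$
differ by a vertical $\QQ$-divisor $E$, and the ratio of their metrics at $w$ is
$\exp(-f_{E,w})$. If $eL$ is very ample, then $L$ has the nef model $\frac1e\cO(1)$ on
the closure of $X$ in $\PP^N_k\times\cB$.

\subsection{Intersection Numbers and Heights}

Let $\Lb$ be an ample line bundle $L$ on $X$ with a continuous metric $\|\cdot\|_w$ at
every place. For the rest of this section we assume:
\begin{itemize}
\item[(S1)] There are nef models $\cL_0,\cL_1,\dots$ of $L$ whose metrics equal those of
$\Lb$ outside a fixed finite set of places, and converge uniformly to those of $\Lb$ at
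the places in that set.
\end{itemize}
In particular $\Lb$ is a semipositive adelic line bundle, and
\[
\varepsilon_n:=\sum_w\deg(w)\max_{\Xan{w}}
\left|\log\frac{\|\cdot\|_{\cL_n,w}}{\|\cdot\|_w}\right|\longrightarrow0,
\qquad \|\cL_m-\cL_n\|\le\varepsilon_m+\varepsilon_n .
\]
For a subvariety $Y$ of dimension $r$ and a class $\cD\in P(X)$, define
\[
\lambda_Y(\cD)=\lim_{n\to\infty}\frac{\cL_n^r\cdot\cD\cdot\Yb}{\deg_L(Y)},
\qquad
h_{\Lb}(Y)=\lim_{n\to\infty}\frac{\cL_n^{r+1}\cdot\Yb}{(r+1)\deg_L(Y)} .
\]

\begin{prop}\label{prop:lambda}
These limits exist, $h_{\Lb}(Y)\ge0$, and the linear form $\lambda_Y:P(X)\to\RR$ has the
following properties.
\begin{itemize}
\item[(i)] $\lambda_Y(\cX_w)=\deg(w)$ for every place $w$.
\item[(ii)] $\lambda_Y(\cD)\ge0$ if $\cD$ is a line bundle with a global section that
does not vanish identically on $Y$.
\item[(iii)] $|\lambda_Y(E)|\le\|E\|$ for every vertical $\QQ$-divisor $E$.
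\item[(iv)] $|\lambda_Y(\cL_n)-(r+1)h_{\Lb}(Y)|\le\varepsilon_n$ for every $n$.
\end{itemize}
\end{prop}

\begin{proof}
We first show that for nef classes $\cN_i$ and vertical $E$,
\begin{equation}\label{eq:compare}
|\cN_1\cdots\cN_r\cdot E\cdot\Yb|\le\|E\|\,(N_1\cdots N_r\cdot Y).
\end{equation}
On the normalization of $\Yb$, let $W$ be a component of the fiber over $w$, of
multiplicity $b$. The valuation $\operatorname{ord}_W/b$ of $K(Y)$ defines a point of
$\Xan{w}$ at which $f_{E,w}$ equals $\operatorname{ord}_W(E)/b$. Take rational numbers
$c_w\ge\max|f_{E,w}|$, almost all zero. Then both divisors $\sum c_w\cX_w\pm E$ become
effective on the normalization. Kleiman's theorem and \eqref{eq:fiber} now give
\eqref{eq:compare}.

Let $\cD$ be nef. Changing one factor at a time and applying \eqref{eq:compare}, we see
that $\cL_n^r\cdot\cD\cdot\Yb$ is a Cauchy sequence whose limit depends only on $\Lb$,
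$\cD$ and $Y$. By linearity $\lambda_Y$ is defined on all of $P(X)$. Properties (i),
(ii), (iii) follow from \eqref{eq:fiber}, Kleiman's theorem, and \eqref{eq:compare},
respectively. Finally, \eqref{eq:compare} gives
\[
|\cL_m^r\cdot\cL_n\cdot\Yb-\cL_m^{r+1}\cdot\Yb|\le(\varepsilon_m+\varepsilon_n)\deg_L(Y).
\]
So every limit point of the nonnegative sequence $\cL_m^{r+1}\cdot\Yb/\deg_L(Y)$ lies
within $\varepsilon_n$ of $\lambda_Y(\cL_n)$, for every $n$. Hence that sequence
converges, and (iv) holds.
\end{proof}

\subsection{Model Functions}

Fix a place $v$. By a \emph{model function} we mean a function $f_E=f_{E,v}$, where $E$
is a $\QQ$-Cartier divisor supported in the fiber over $v$ of some model. The next lemma
is due to Gubler \cite[Thm.~7.12]{Gubler98} and, for global models, to Yuan \cite{Yuan}.
We follow the argument by blowing up found in \cite[\S2]{BFJ}.

\begin{lem}\label{lem:dense}
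Model functions are uniformly dense in $C(\Xan{v},\RR)$.
\end{lem}

\begin{proof}
They form a $\QQ$-vector space containing $1=f_{\cX_v}$, and $\Xan{v}$ is compact. By
the lattice form of the Stone--Weierstrass theorem, it suffices to show that this space
is closed under minima and separates points.

Let $E$ and $F$ be effective Cartier divisors on a model, with $E$ supported over $v$.
The blow-up along the scheme $E\cap F$ is again a model, and its exceptional divisor has
the function $\min(f_E,f_{F,v})$. After scaling and adding constants, this gives closure
under minima.

Given $x\ne y$ in $\Xan{v}$, choose a section $t$ of a very ample bundle $M$ on $X$ that
vanishes at neither point. Since $K$ is dense in $K_v$, the two points are distinct
seminorms on the coordinate ring of the affine variety $\{t\ne0\}$. After replacing $t$
and $M$ by powers, we thus find $s\in H^0(X,M)$ with $|s/t|(x)\ne|s/t|(y)$. Extend $M$ to
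a model, and add enough fibers that $s$ and $t$ extend to global sections. If $F$ is the
divisor of a suitable one of these two sections, then $f_{F,v}$ separates $x$ from $y$.
So does the model function $\min(c,f_{F,v})$ for a large integer $c$.
\end{proof}

\subsection{Associated Measures}

By Proposition~\ref{prop:lambda}(i) and (iii), the rule
$f_E\mapsto\lambda_Y(E)/\deg(v)$ is well defined, has norm at most $1$, and sends $1$ to
$1$. Lemma~\ref{lem:dense} and the Riesz representation theorem yield a unique Radon
probability measure $\mu_{Y,\Lb,v}$ on $\Xan{v}$ such that
\begin{equation}\label{eq:measure}
\int_{\Xan{v}}f_E\,d\mu_{Y,\Lb,v}=\frac{\lambda_Y(E)}{\deg(v)}
\end{equation}
for all model functions. This is the normalized measure $c_1(\Lb|_Y)^r$ of
\cite[\S2.4]{Faber}, which satisfies \eqref{eq:measure} by definition. We abbreviate
$\mu_{X,\Lb,v}$ to $\mu_{\Lb,v}$.

For a closed point $x$ we have
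\begin{equation}\label{eq:point}
\int_{\Xan{v}}f\,d\mu_{x,\Lb,v}=\frac1{\deg(x)}\sum_{y\in O_v(x)}\deg_v(y)f(y).
\end{equation}
Indeed, the normalization $C$ of $\overline{x}$ is finite over $\cB$. Hence
$K(x)\otimes_KK_v$ is the product of the completions of $K(x)$ at the points $c\in C$
over $v$. These have degrees $e_c[k(c):k(v)]$, where $e_c$ is the ramification index
\cite[Ch.~II, \S3]{Serre}. If $y\in O_v(x)$ corresponds to $c$, then
$\operatorname{ord}_c(E)=e_cf_E(y)$. Therefore
$E\cdot\overline{x}=\deg(v)\sum_y\deg_v(y)f_E(y)$, and \eqref{eq:point} follows by
density.

\section{Algebraic Dynamical Systems}\label{sec:dyn}

We recall Tate's limit process, following \cite{ZhangSmall}. Let $(X,\varphi,L)$ be a
dynamical system, and fix an isomorphism $\varphi^*L\cong qL$. Start with a nef model
$\cL_0$ of $L$ on $\cX_0$. Let $\cX_{n+1}$ be the closure of the graph of $\varphi$ in
$\cX_n\times_\cB\cX_n$. The second projection $\varphi_n:\cX_{n+1}\to\cX_n$ extends
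$\varphi$, and
\[
\cL_{n+1}=q^{-1}\varphi_n^*\cL_n
\]
is again a nef model of $L$.

On metrics this operation is $\|\cdot\|\mapsto(\varphi^*\|\cdot\|)^{1/q}$, which
contracts uniform distances by the factor $1/q$. At each place, the metrics of $\cL_n$
therefore converge to its unique fixed point, the \emph{invariant metric}. They are
independent of $n$ at every place where the metrics of $\cL_0$ and $\cL_1$ agree. So the
bundle $\Lb$ with the invariant metrics satisfies (S1). By definition,
$h_\varphi=h_{\Lb}$ and $\mu_{\varphi,v}=\mu_{\Lb,v}$.

Since $(\varphi^*L)^d=q^dL^d>0$, the projection formula shows that $\varphi$, and hence
$\varphi_n$, is generically finite of degree $q^d$. It follows that
$\cL_{n+1}^{d+1}=q^{-1}\cL_n^{d+1}$, and so
\begin{equation}\label{eq:hzero}
h_\varphi(X)=0 .
\end{equation}

\section{Proof of the Equidistribution Theorem}\label{sec:proof}

In addition to (S1), consider the condition
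\begin{itemize}
\item[(S2)] $h_{\Lb}(X)=0$.
\end{itemize}
A net $(Y_\alpha)_{\alpha\in I}$ of subvarieties of $X$ is \emph{generic} if, for each
proper closed subset $V\subset X$, we have $Y_\alpha\not\subset V$ for all large
$\alpha$. It is \emph{small} if $h_{\Lb}(Y_\alpha)\to0$. The dimension of $Y_\alpha$ may
vary with $\alpha$.

\begin{thm}\label{thm:main}
Let $X$ be a projective variety over $K$, and let $\Lb$ be an ample line bundle with
metrics satisfying {\rm(S1)} and {\rm(S2)}. If $(Y_\alpha)_{\alpha\in I}$ is a generic
small net of subvarieties, then for every place $v$ and every continuous
$f:\Xan{v}\to\RR$,
\[
\lim_{\alpha\in I}\int_{\Xan{v}}f\,d\mu_{Y_\alpha,\Lb,v}=\int_{\Xan{v}}f\,d\mu_{\Lb,v}.
\]
\end{thm}

Theorem~\ref{thm:dyn} follows by taking the invariant metrics and using
\eqref{eq:hzero} and \eqref{eq:point}.

Fix $v$ and put $\delta=\deg(v)$. Call a $\QQ$-linear map $\lambda:P(X)\to\RR$ a
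\emph{height form} if $\lambda(\cX_v)=\delta$ and $\lambda(\cD)\ge0$ for every line
bundle $\cD$ with a nonzero global section on some model. For a coherent sheaf $\cE$ on
$\cB$, write $\chi(\cE)=\dim_kH^0(\cB,\cE)-\dim_kH^1(\cB,\cE)$.

\begin{lem}\label{lem:chi}
Let $\lambda$ be a height form, $\cD$ a line bundle on a model $\pi:\cX\to\cB$, and
$\cE$ a coherent subsheaf of $\pi_*\cD$. Then
$\chi(\cE)\le\rk(\cE)\,(\lambda(\cD)+\delta)$.
\end{lem}

\begin{proof}
Let $j$ be the integer with $\lambda(\cD)<j\delta\le\lambda(\cD)+\delta$. Then
$\lambda(\cD-j\cX_v)<0$. So $\cD-j\cX_v$ has no nonzero section, and neither does
$\cE(-jv)$. As $\cE$ is torsion-free, it is a vector bundle, and
$0\ge\chi(\cE(-jv))=\chi(\cE)-j\delta\rk(\cE)$.
\end{proof}

\begin{lem}[Pencil Lemma]\label{lem:pencil}
Let $\cA,\cH\in P(X)$ be nef classes such that $A$ and $A-H$ are ample on $X$, and put
$\theta=(A-H)^d/A^d$. For any two height forms $\lambda$ and $\lambda'$,
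\[
\theta\,\lambda(\cA-\cH)+(2-\theta)\,\lambda'(\cA+\cH)\ge0 .
\]
\end{lem}

\begin{proof}
Place $\cA$ and $\cH$ on one model $\pi:\cX\to\cB$. The left side varies continuously
when a small rational multiple of an ample class is added to both, so we may assume that
both are ample.

Choose a nonzero section $s$ of a positive multiple of $\cH$. By prime avoidance, some
positive multiple of $\cH$ has a section $t$ that vanishes at no associated point of the
divisor of $s$. Locally $t$ is then a nonzerodivisor modulo $s$, and this remains true
for any powers of $s$ and $t$. Taking powers, and scaling $\cA$ and $\cH$ by a common
positive integer, we may assume that $\cA$ and $\cH$ are line bundles and that
$s,t\in H^0(\cX,\cH)$.

The local solutions of $s^ma+t^mb=0$ are the pairs $(a,b)=(t^mc,-s^mc)$. Thus for every
$m\ge1$ we have an exact sequence of sheaves
\[
0\longrightarrow m(\cA-\cH)\xrightarrow{\ (t^m,\,-s^m)\ }(m\cA)^{\oplus2}
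\xrightarrow{\ (s^m,\,t^m)\ }m(\cA+\cH).
\]
Applying the left exact functor $\pi_*$ gives an exact sequence
$0\to\cF\to\cE^{\oplus2}\to\cQ\to0$ on $\cB$, where
\[
\cF=\pi_*\bigl(m(\cA-\cH)\bigr),\qquad \cE=\pi_*(m\cA),\qquad
\cQ\subset\pi_*\bigl(m(\cA+\cH)\bigr).
\]
The group $H^1(\cB,\cE)$ injects into $H^1(\cX,m\cA)$, which is zero for large $m$ by
Serre vanishing. So $\chi(\cE)\ge0$. Apply Lemma~\ref{lem:chi} to $\cF$ with $\lambda$,
and to $\cQ$ with $\lambda'$:
\begin{align*}
0\le2\chi(\cE)&=\chi(\cF)+\chi(\cQ)\\
&\le m\rk(\cF)\,\lambda(\cA-\cH)
+m\bigl(2\rk(\cE)-\rk(\cF)\bigr)\lambda'(\cA+\cH)+2\delta\rk(\cE).
\end{align*}
Divide by $m\rk(\cE)$ and let $m\to\infty$. This proves the lemma, because the Hilbert
polynomials of the ample bundles $A-H$ and $A$ give
\[
\frac{\rk(\cF)}{\rk(\cE)}=\frac{\dim_KH^0(X,m(A-H))}{\dim_KH^0(X,mA)}
\longrightarrow\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
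Call a height form $\lambda$ \emph{small} if $\lambda(\cL_n)\to0$. By
Proposition~\ref{prop:lambda} and (S2), $\lambda_X$ is a small height form.

\smallskip
\noindent\textbf{Step 1} (There is only one small height form).
Let $\lambda$ and $\lambda'$ be small, and let $\cH$ be ample on some model. For $N$ so
large that $NL-H$ is ample, apply the Pencil Lemma with $\cA=N\cL_n$. The number
$\theta_N=(NL-H)^d/(NL)^d$ is computed on the generic fiber, so it does not depend on
$n$. Letting $n\to\infty$ gives
\[
\theta_N\,\lambda(\cH)\le(2-\theta_N)\,\lambda'(\cH).
\]
As $N\to\infty$ we have $\theta_N\to1$, whence $\lambda(\cH)\le\lambda'(\cH)$. By
symmetry equality holds. The classes $\cH$ span $P(X)$, so $\lambda=\lambda'$.

\smallskip
\noindent\textbf{Step 2} (Every limit of the net is a small height form).
Write $\lambda_\alpha=\lambda_{Y_\alpha}$. If a line bundle has a nonzero section, then
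$\lambda_\alpha$ is nonnegative on it for all large $\alpha$, by genericity and
Proposition~\ref{prop:lambda}(ii). Part (iv) of that proposition gives
\begin{equation}\label{eq:small}
\limsup_\alpha|\lambda_\alpha(\cL_n)|\le\varepsilon_n .
\end{equation}

Let $\cD$ be any line bundle on a model, which we may assume carries $\cL_0$. Choose
$N\ge1$ such that $N\cL_0$ is a line bundle and both $NL\pm D$ have nonzero sections on
$X$. Since $v$ is an ample divisor on $\cB$, both $N\cL_0\pm\cD+j\cX_v$ have nonzero
sections for some $j$. Thus
$|\lambda_\alpha(\cD)|\le N\lambda_\alpha(\cL_0)+j\delta$ for large $\alpha$, and
$\lambda_\alpha(\cD)$ is eventually bounded.

Consequently the forms $\lambda_\alpha$ converge pointwise along any ultrafilter on $I$
that contains all the sets $\{\alpha:\alpha\ge\alpha_0\}$. The limit is a height form,
and it is small by \eqref{eq:small}.

\smallskip
By Step 1, each of these limits is $\lambda_X$. Hence
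\begin{equation}\label{eq:conv}
\lim_{\alpha\in I}\lambda_{Y_\alpha}(\cD)=\lambda_X(\cD)\qquad\text{for all }\cD\in P(X).
\end{equation}
For $\cD$ a divisor supported over $v$, this is the theorem for model functions, by
\eqref{eq:measure}. All the measures have mass $1$, so Lemma~\ref{lem:dense} extends it
to every continuous function.
\end{proof}

\section{Corollaries of the Equidistribution Theorem}\label{sec:cor}

Let $\Lb$ satisfy (S1) and (S2). For a closed point $x$, the number
$\lambda_x(\cD)=\cD\cdot\overline{x}/\deg(x)$ is the Weil height $h_\cD(x)$. So
\eqref{eq:conv} contains the following known strengthening of equidistribution (compare
\cite{CLT}).

\begin{cor}
If $(x_\alpha)$ is a generic small net of closed points, then
$h_\cD(x_\alpha)\to\lambda_X(\cD)$ for every line bundle $\cD$ on a model of $X$.
\end{cor}

We also recall how the theorem restricts small points of bounded degree, following
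\cite[Cor.~5.2]{Faber}.

\begin{cor}
Suppose that the support of $\mu_{\Lb,v}$ has more than $n$ points for some place $v$.
Then for some $\varepsilon>0$, the closed points of height at most $\varepsilon$ and
separable degree at most $n$ over $K$ are not Zariski dense in $X$.
\end{cor}

\begin{proof}
Otherwise, for each $\varepsilon>0$ and each proper closed subset $V$ we can choose such
a point outside $V$. This gives a generic small net $(x_\alpha)$ indexed by the pairs
$(V,\varepsilon)$. Take $n+1$ nonnegative continuous functions with disjoint supports
and positive integrals against $\mu_{\Lb,v}$. By Theorem~\ref{thm:main} and
\eqref{eq:point}, the set $O_v(x_\alpha)$ eventually meets all $n+1$ supports. But $v$
has at most $n$ extensions to $K(x_\alpha)$.
\end{proof}

\end{document}
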